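\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Second differences, graphs, and Conway mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene proved that the $d$-invariant of the flow lattice of a graph determines the graph up to 2-isomorphism, and hence that the Heegaard Floer homology of the branched double-cover classifies alternating links up to mutation. We give a short proof that uses neither lattice gluing nor Elkies's theorem. The edges of the graph are read off directly from the second differences of the $d$-invariant.
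\end{abstract}

\maketitle

\section{Introduction.}

To mutate a link diagram, draw a circle that crosses it at four points, and give the enclosed tangle a half-turn that permutes these points. Mutation of a link $L \subset S^3$ is defined in the same way, with a sphere in place of the circle. Diagrams or links related by a sequence of mutations and isotopies are {\em mutants}. Viro observed that the branched double-cover $\Sigma(L)$ is blind to mutation \cite[Thm.1]{viro}. Greene proved that among alternating links it is blind to nothing else.

\begin{thm}[Greene {\cite[Thm.1.1]{greene}}]\label{t: main}
Let $D$ and $D'$ be connected, reduced, alternating diagrams of links $L$ and $L'$. Each of the following conditions implies the others:
\begin{enumerate}
\item the diagrams $D, D'$ are mutants;
\item the links $L, L'$ are mutants;
\item $\Sigma(L)$ and $\Sigma(L')$ are homeomorphic as oriented manifolds;
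\item $\widehat{HF}(\Sigma(L))$ and $\widehat{HF}(\Sigma(L'))$ are isomorphic, respecting the absolute $\Q$-grading and the relative $\mathrm{spin}^c$ grading.
\end{enumerate}
\end{thm}

The aim of this paper is a simpler proof of this theorem. (Results in \cite{greene} are numbered here as in its arXiv version.)

\subsection{From Floer homology to graphs.}

By a theorem of Ozsv\'ath and Szab\'o (Theorem \ref{t: osz}), the group in (4) carries the same information as the $d$-invariant of the lattice $\cF(G)$ of integral flows on the Tait graph $G$ of $D$. This invariant is a rational-valued function $d$ on a torsor over the finite group $\cF(G)^*/\cF(G)$. The heart of Theorem \ref{t: main} is thus a statement about graphs, which need not be planar. Our graphs are finite and loopless, and they may have parallel edges. Two 2-edge-connected graphs are {\em 2-isomorphic} if some bijection of their edge sets matches the cycles of one with the cycles of the other.

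\begin{thm}[Greene {\cite[Thm.1.2]{greene}}]\label{t: graph preview}
For 2-edge-connected graphs $G$ and $G'$, each of the following conditions implies the others:
\begin{enumerate}
\item the $d$-invariant of $\cF(G)$ is isomorphic to that of $\cF(G')$;
\item $\cF(G)$ is isometric to $\cF(G')$;
\item $G$ is 2-isomorphic to $G'$.
\end{enumerate}
\end{thm}

\subsection{Prospectus on the proof.}

The main observation is that for every $a \in \cF(G)^*/\cF(G)$,
\[ \max_c \big( d(c+a) + d(c-a) - 2d(c) \big) = 2 \min \{ \|x\|^2 \; | \; x \in \cF(G)^* \text{ represents } a \}. \]
The inequality $\leq$ is the parallelogram law. Equality comes from completing a partial orientation of $G$ to an orientation. The same formula holds for the cut lattice, whose $d$-invariant is $-d$. Together, these two minimal norms tell us how many edges of $G$ represent $\pm a$.

An isomorphism of $d$-invariants therefore yields a bijection of edges. Under this bijection, the reflections in the two flow spaces become orthogonal matrices that are congruent $\bmod\ 2$. Since their entries lie in $[-1,1]$, they are equal after a harmless change of signs, and so the graphs have the same cycles. Finally, an induction on the number of edges shows that plane graphs with the same cycles have mutant diagrams.

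\subsection{Earlier work.}

The proof in \cite{greene} glues the cut lattice of one graph to the flow lattice of the other. It identifies the result with $\Z^n$ by Elkies's theorem \cite{elkies}, which is proved using modular forms, and it then develops a rigidity theorem for lattice embeddings in order to locate the edges. Its passage from graphs to diagrams uses Whitney's 2-isomorphism theorem \cite{whitney} and the classification of plane embeddings up to flips \cite[Thm.2.6.8]{mt}. None of these steps occurs in our proof of Theorem \ref{t: main}. Following a suggestion of Friedl, Greene later showed that Donaldson's theorem can replace Floer homology in the implication (3)$\implies$(1), with the combinatorial argument unchanged \cite{greene:note}. Gluing also applies when only one of the two lattices is known to come from a graph \cite[Prop.3.8]{go}, a situation that we do not address.

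The equivalence of (2) and (3) in Theorem \ref{t: graph preview} is the discrete Torelli theorem \cite{cv, sw, watkins94}; see \cite{griffith} for a relative involving theta divisors. Its easy half, (3)$\implies$(2), is in \cite[Prop.5]{bhn}. We quote that half, which is not needed for Theorem \ref{t: main}.

Several of our preliminary steps are known, although we prove them all. Lemma \ref{l: second}(1) is the usual recovery of the linking form (\cite[Prop.6]{owensstrle}, \cite[Lem.2.3]{greene}). Lemma \ref{l: minty} is Minty's painting lemma \cite{minty}. Lemma \ref{l: short}(1) is an integral form of the description of the Voronoi cell as a projected cube \cite[Thm.3.5]{vallentin}. Its special case for characteristic covectors, and Lemma \ref{l: short}(2), are due to Greene \cite[Prop.3.3, Cor.3.4]{greene}. Proposition \ref{p: mutants} appears in \cite{ck} and \cite[Cor.4.5]{greene}. Our proof of it adapts the classical method of splitting along two-vertex cuts and recognizing the faces of the remaining pieces \cite{tutte, whitney}. To our knowledge, Propositions \ref{p: norms} and \ref{p: count}, and the resulting proof of Theorem \ref{t: graph preview}, are new.

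\subsection{Organization.}

Section \ref{s: lattices} records two facts about second differences that hold for every lattice. Section \ref{s: graphs} proves Theorem \ref{t: graph preview}, in an extended form that allows cut-edges and includes cut lattices. Section \ref{s: mutation} treats diagrams and deduces Theorem \ref{t: main}.

\section{Lattices.}\label{s: lattices}

\subsection{Notation.}

Let $\Lambda$ be a positive definite integral lattice with dual $\Lambda^*$. The {\em norm} of $x \in \Lambda^*$ is $\|x\|^2 = \ip xx$, and $\ov x$ is its class in $\Lambda^*/\Lambda$. Put
\[ \mu_\Lambda(a) = \min \{ \|x\|^2 \; | \; x \in \Lambda^*, \ \ov x = a \}, \qquad a \in \Lambda^*/\Lambda. \]
Call $\xi \in \Lambda^*$ {\em short} if it has least norm in $\xi + 2\Lambda$, or equivalently if
\begin{equation}\label{e: short}
\ip \xi z \leq \|z\|^2 \quad \text{for all } z \in \Lambda.
\end{equation}
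We apply this term to all elements of $\Lambda^*$, and not only to characteristic ones. In particular, $2x$ is short exactly when $\|x\|^2 = \mu_\Lambda(\ov x)$.

A covector $\chi \in \Lambda^*$ is {\em characteristic} if $\ip \chi z \equiv \|z\|^2 \pmod 2$ for all $z \in \Lambda$. The classes $[\chi]$ of characteristic covectors modulo $2\Lambda$ form a torsor $C(\Lambda)$ over $\Lambda^*/\Lambda$, with the action $[\chi] + \ov x = [\chi + 2x]$. The {\em $d$-invariant} of $\Lambda$ is the function
\[ d_\Lambda : C(\Lambda) \to \Q, \qquad d_\Lambda([\chi]) = \frac{\|\chi\|^2 - \rk \Lambda}{4} \quad \text{for short } \chi. \]
An {\em isomorphism} between two functions on torsors consists of an isomorphism of the groups and an equivariant bijection of the torsors that carries one function to the other.

\subsection{Second differences.}

\begin{lem}\label{l: second}
Let $c \in C(\Lambda)$ and $x,y \in \Lambda^*$, and write $d = d_\Lambda$. Then:
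\begin{enumerate}
\item $d(c + \ov x + \ov y) - d(c + \ov x) - d(c + \ov y) + d(c) \equiv 2 \ip xy \pmod 2$;
\item $d(c + \ov x) + d(c - \ov x) - 2d(c) \leq 2\|x\|^2$, with equality if $c$ has a representative $\chi$ for which both $\chi + 2x$ and $\chi - 2x$ are short.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\chi$ is characteristic and $z \in \Lambda$, then $\|\chi + 2z\|^2 - \|\chi\|^2 = 4(\ip \chi z + \|z\|^2)$ is divisible by 8. Hence the formula defining $d([\chi])$ holds $\bmod\ 2$ whether or not $\chi$ is short. Apply it to the four terms and expand.

(2) The inequality follows from
\[ \|\chi + 2x\|^2 + \|\chi - 2x\|^2 - 2\|\chi\|^2 = 8 \|x\|^2 \]
on taking for $\chi$ a short representative of $c$. If both $\chi \pm 2x$ are short, then so is their average $\chi$, by \eqref{e: short}, and the same identity gives equality.
\end{proof}

\section{Graphs.}\label{s: graphs}

\subsection{Cuts and flows.}

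Let $G$ be a connected graph with edge set $E$. Orienting the edges identifies $C_1(G;\Z)$ with the standard lattice $\Z^E$. Reversing an edge only negates a basis vector, so we may reorient whenever convenient. The {\em flow lattice} $\cF = \cF(G)$ is the kernel of the boundary map, and the {\em cut lattice} $\cC = \cC(G)$ is its orthogonal complement in $\Z^E$. An oriented cycle defines an element of $\cF$, and the cycles are the minimal supports of non-zero flows. The edges between a set of vertices and its complement, all directed into the set, sum to an element of $\cC$.

Until \S\ref{ss: reconstruction} we assume that $G$ is 2-edge-connected. Since $G$ is also loopless,
\begin{equation}\label{e: no units}
\text{neither $\cC$ nor $\cF$ contains a vector of norm 1.}
\end{equation}

Let $\Lambda$ stand for either of $\cC, \cF$, and $\Lambda^\perp$ for the other. Let $P$ be the orthogonal projection onto the span of $\Lambda$. Since $\Lambda$ is a direct summand of the group $\Z^E$, we have $P(\Z^E) = \Lambda^*$, and $P$ induces an isomorphism
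\[ A := \Z^E / (\cC \oplus \cF) \overset{\sim}{\to} \Lambda^*/\Lambda. \]
Write $\ov v$ for the class of $v \in \Z^E$ in $A$. The vectors with all coordinates odd, taken modulo $2(\cC \oplus \cF)$, form an $A$-torsor $T$, on which $\ov v$ acts by adding $2v$. Such vectors project to characteristic covectors. The resulting map $T \to C(\Lambda)$ is equivariant, and hence bijective. In this way we regard $\mu_\cC, \mu_\cF$ as functions on $A$, and $d_\cC, d_\cF$ as functions on $T$.

\begin{lem}[Minty]\label{l: minty}
Suppose that $u \in \Z^E$ has non-negative coordinates and that $u_e > 0$. Then there is a vector $z \in \{0, \pm 1\}^E$ with $z_e = 1$ and $z \geq 0$ on $\supp u$, such that either
\begin{enumerate}
\item[(i)] $z \in \Lambda$ and $\supp z \subset \supp u$, or
\item[(ii)] $z \in \Lambda^\perp$.
\end{enumerate}
Consequently, every non-negative vector in $\Lambda$ is a sum of vectors in $\Lambda \cap \{0,1\}^E$.
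\end{lem}

\begin{proof}
Walk from the head of $e$, using the edges of $\supp u$ only in the forward direction. The other edges may be used in both directions if $\Lambda = \cC$, and not at all if $\Lambda = \cF$. Let $S$ be the set of vertices that can be reached. If $S$ contains the tail of $e$, then a shortest walk to it closes up with $e$ to an oriented cycle $z$. This gives (i) if $\Lambda = \cF$ and (ii) if $\Lambda = \cC$. Otherwise, let $z$ be the sum of the edges between $S$ and its complement, directed into $S$. This gives (i) if $\Lambda = \cC$ and (ii) if $\Lambda = \cF$.

If $u \in \Lambda$, then (ii) is impossible, because $\ip uz > 0$. So we can subtract $z$ from $u$ and repeat, which proves the last assertion.
\end{proof}

\subsection{Short covectors.}

\begin{lem}\label{l: short}
\textup{(1)} The short elements of $\Lambda^*$ are exactly the vectors $Pu$ with $u \in \{0,\pm 1\}^E$.

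\textup{(2)} $d_\cC = - d_\cF$.
\end{lem}

\begin{proof}
(1) If $u \in \{0, \pm 1\}^E$ and $z \in \Lambda$, then $\ip{Pu}{z} = \ip uz \leq \sum_e |z_e| \leq \|z\|^2$, so $Pu$ is short.

Conversely, let $\xi$ be short. Among all $u \in \Z^E$ with $Pu = \xi$, choose one that minimizes $\sum_e \max(|u_e| - 1, 0)$, and orient the edges so that $u \geq 0$. Suppose that $u_e \geq 2$ for some $e$, and take $z$ from Lemma \ref{l: minty}. In case (i) we have $\ip \xi z = \ip uz > \|z\|^2$, contrary to \eqref{e: short}. In case (ii) the vector $u - z$ projects to $\xi$ and makes the sum smaller, contrary to the choice of $u$.

(2) Let $u$ have least norm in a class $c \in T$, and orient the edges so that all its coordinates are positive. If some $u_e > 1$, then Lemma \ref{l: minty} gives $z \in \{0,1\}^E$, lying in $\cC$ or $\cF$, with $\ip uz > \|z\|^2$. Then $u - 2z$ represents $c$ and has smaller norm. So every coordinate of $u$ equals 1. By (1), both projections of $u$ are short, and therefore $4(d_\cC(c) + d_\cF(c)) = \|u\|^2 - |E| = 0$.
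\end{proof}

We come to the key step.

\begin{prop}\label{p: norms}
For every $a \in A$,
\[ 2 \mu_\Lambda(a) = \max_{c \in T} \big( d_\Lambda(c+a) + d_\Lambda(c-a) - 2 d_\Lambda(c) \big). \]
\end{prop}

\begin{proof}
Let $x \in \Lambda^*$ be a representative of $a$ of least norm. Then $2x$ is short, so $2x = Pu$ for some $u \in \{0,\pm 1\}^E$. Let $w$ be the sum of the edges outside $\supp u$, and put $\chi = Pw$. Both $w+u$ and $w-u$ lie in $\{\pm 1\}^E$, so both $\chi + 2x$ and $\chi - 2x$ are short and characteristic. Hence $\chi$ is characteristic as well, and Lemma \ref{l: second}(2) gives the result.
\end{proof}

\subsection{Counting edges.}

For $a \in A$, let $n(a)$ be the number of edges $e$ with $\ov e = \pm a$.

\begin{prop}\label{p: count}
We have $n(a) > 0$ if and only if $\mu_\cC(a) + \mu_\cF(a) = 1$. In that case, for each integer $m \geq 1$, we have $n(a) \geq m$ if and only if
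\begin{equation}\label{e: count}
\mu_\Lambda(ma) + m^2 \mu_{\Lambda^\perp}(a) \leq m \quad \text{for $\Lambda = \cC$ or for $\Lambda = \cF$.}
\end{equation}
\end{prop}

\begin{proof}
As $v \in \Z^E$ runs through the class $a$, its two projections run independently through a coset of $\cC$ and a coset of $\cF$. So $\mu_\cC(a) + \mu_\cF(a)$ is the least norm of such a vector $v$. No edge has class $0$, by \eqref{e: no units}, and the first assertion follows.

Now let $e$ be an oriented edge with $\ov e = a$. It has least norm in its class, so its projection to the span of $\Lambda^\perp$ has norm $\mu_{\Lambda^\perp}(a)$. Thus the left side of \eqref{e: count} is the least norm of a vector in $me + \Lambda$.

($\implies$) Let $e = e_1, e_2, \dots, e_m$ be distinct edges, oriented so that each has class $a$. For $i > 1$, the vector $e_i - e \in \cC \oplus \cF$ has norm 2, so by \eqref{e: no units} it lies in $\cC$ or in $\cF$. No two of these vectors are orthogonal, so they all lie in the same lattice $\Lambda$. Then $e_1 + \dots + e_m$ is a vector of norm $m$ in $me + \Lambda$.

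($\impliedby$) Suppose that $u \in \Lambda$ and $\|me - u\|^2 \leq m$. Then $k := u_e \geq 0$, and we orient the other edges so that $u \geq 0$. By Lemma \ref{l: minty}, $u$ is a sum of vectors in $\Lambda \cap \{0,1\}^E$. Exactly $k$ of them involve $e$, and by \eqref{e: no units} each of these involves another edge too. Therefore
\[ m \; \geq \; (m-k)^2 + \sum_{f \ne e} u_f^2 \; \geq \; (m-k) + \sum_{f \ne e} u_f \; \geq \; (m-k) + k. \]
Equality holds throughout. Hence $m - k \in \{0,1\}$, each $u_f$ with $f \neq e$ is at most 1, and the $k$ summands have the form $e + f$ for $k$ distinct edges $f$. These edges have class $-a$, so $n(a) \geq k+1 \geq m$.
\end{proof}

For example, if $G$ is a triangle, then $A = \Z/3\Z$ and $d_\cF$ takes the values $\frac12, -\frac16, -\frac16$. For $a \ne 0$, its second differences are $-\frac43, \frac23, \frac23$, so $\mu_\cF(a) = \frac13$ and $\mu_\cC(a) = \frac23$. Condition \eqref{e: count} holds just for $m \leq 3$, and we recover the three edges.

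\subsection{Reconstruction from the $d$-invariant.}\label{ss: reconstruction}

We now allow cut-edges. Two connected graphs are called 2-isomorphic if they become so when all their cut-edges are contracted. The next result is \cite[Thm.3.8]{greene}, and it contains Theorem \ref{t: graph preview}.

\begin{thm}\label{t: graph}
For connected graphs $G$ and $G'$, each of the following conditions implies the others:
\begin{enumerate}
\item $G$ is 2-isomorphic to $G'$;
\item $\cF(G)$ is isometric to $\cF(G')$;
\item $\cC(G) \oplus \Z^k$ is isometric to $\cC(G') \oplus \Z^l$ for some $k,l \geq 0$;
\item $d_{\cF(G)}$ is isomorphic to $d_{\cF(G')}$;
\item $d_{\cC(G)}$ is isomorphic to $d_{\cC(G')}$.
\end{enumerate}
\end{thm}

\begin{proof}
Contracting a cut-edge leaves $\cF$ unchanged and removes from $\cC$ an orthogonal summand $\Z$, which does not affect its $d$-invariant. So we may assume that both graphs are 2-edge-connected. It is classical that 2-isomorphic graphs then have isometric flow lattices and isometric cut lattices (\cite[Prop.5]{bhn}, \cite{watkins90}). The implications (2)$\implies$(4) and (3)$\implies$(5) are immediate, and (4)$\iff$(5) is Lemma \ref{l: short}(2). It remains to prove (4)$\implies$(1).

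Use the given isomorphism to identify the groups $A$, the torsors $T$, and the functions $d_\cF = -d_\cC$ of the two graphs. By Proposition \ref{p: norms} the graphs have the same functions $\mu_\cC$ and $\mu_\cF$, so by Proposition \ref{p: count} they have the same numbers $n(a)$. We can therefore identify their edge sets, and choose orientations, so that every edge has the same class in $A$ for both graphs.

Let $P$ be the projection onto the span of $\cF(G)$, let $R = 2P - I$, and define $R'$ likewise for $G'$. These are symmetric orthogonal matrices. Since $R_{ef} = 2\ip{Pe}{Pf} - \delta_{ef}$, Lemma \ref{l: second}(1) shows that
\[ R_{ef} \equiv R'_{ef} \pmod 2 \quad \text{for all } e,f \in E. \]
All entries lie in $[-1,1]$, so the only possible disagreement is $R_{ef} = -R'_{ef} = \pm 1$. If this occurs, then in both matrices the entries in positions $(e,f)$ and $(f,e)$ are the only non-zero ones in rows and columns $e$ and $f$. Also $e \ne f$, because $Re = \pm e$ would contradict \eqref{e: no units}. Reversing $f$ in $G'$ thus corrects these two entries and changes no others. After all such corrections we have $R = R'$. The integral vectors fixed by $R$ are the flows, so $\cF(G) = \cF(G')$ inside $\Z^E$. Taking minimal supports, we find that $G$ and $G'$ have the same cycles.
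\end{proof}

\section{Conway Mutation.}\label{s: mutation}

\subsection{Diagrams and plane graphs.}

Checkerboard color each connected alternating diagram in $S^2$ so that all crossings have one fixed type relative to the coloring, as in \cite[Fig.1]{greene}. The {\em Tait graph} has a vertex in each black region and an edge through each crossing. It determines the diagram, and it is loopless and 2-edge-connected exactly when the diagram is reduced. All plane graphs below are of this kind. They lie in $S^2$, they are taken up to isotopy, and their edges are labeled.

For a mutation, identify the disk containing the tangle with the unit disk, placing the four ends at $(\pm 1, \pm 1)/\sqrt 2$, and rotate by $\pi$ about one of the three coordinate axes of space. The three rotations carry a given end to each of the other three. They preserve the colors along the boundary and the type of each crossing, and they take the standard one-crossing tangle to itself. In particular, mutation preserves the alternating condition. Write $G \sim G'$ if the diagrams of $G$ and $G'$ are mutants, with the labels carried along. We note three consequences of the definition.
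\begin{itemize}
\item[(M1)] A circle that meets $G$ in just two vertices $u,v$ meets the diagram in four points. Reflecting the disk on one side of it, keeping $u$ and $v$ fixed, is a mutation.
\item[(M2)] The image of $G$ under any homeomorphism of $S^2$ is equivalent to $G$. Indeed, we can reflect the whole sphere by mutating on both sides of one circle.
\item[(M3)] $G \sim G'$ if and only if $G^* \sim G'^*$, since passing to the planar dual amounts to changing every crossing.
\end{itemize}

A connected graph is {\em 2-connected} if it has at least two edges and no cut-vertex; equivalently, it has at least two edges, and any two lie on a common cycle. We use the following textbook facts about such a plane graph \cite[Ch.2]{mt}. Its faces are bounded by cycles, and its dual is 2-connected. The cycles of the dual are the {\em bonds} (minimal edge cuts) of the graph, and these include the {\em star} of edges at any vertex. Graphs with the same cycles have the same bonds.

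\subsection{Sums.}

We build diagrams from those of plane graphs $H_1$ and $H_2$, each with at least one edge, in two ways. Remove a small disk from each diagram, and glue the remaining disks so that the colors match, allowing either one to be turned over. If each small disk meets its diagram in a single arc, then we call the resulting graph a {\em vertex sum}. It is a one-point union of $H_1$ and $H_2$. If the small disks surround the crossings of two specified edges, then we call it an {\em edge sum}. It is formed by identifying these edges and then deleting them.

\begin{lem}\label{l: sums}
The $\sim$-class of a vertex sum, or of an edge sum along specified edges, depends only on the $\sim$-classes of $H_1$ and $H_2$.
\end{lem}

\begin{proof}
The circles used in mutating $H_1$ to $H_1'$ can be taken to miss the small disk. The same mutations then carry a sum of $H_1$ and $H_2$ to a sum of $H_1'$ and $H_2$. The same applies to $H_2$, so it suffices to compare the different sums of two fixed graphs. Two edge sums differ at most by (M2) and a mutation along the gluing circle.

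A vertex sum depends on a choice of arc in each diagram and on whether each summand is turned over. To change the arc in one diagram, draw a circle around the other summand and an adjacent crossing. The three mutations move that summand to the other three ends at the crossing. The diagram is connected, so repeating this move reaches every arc. To turn a summand over in place, we use a device from \cite[Lem.4.4]{greene}. Push part of the gluing circle across a strand, so that it encloses the summand and one crossingless arc. The mutation that exchanges the two ends of this arc has the desired effect.
\end{proof}

\subsection{Plane graphs with the same cycles.}

We identify a set of edges with the subgraph that it spans. A {\em separation} of a 2-connected graph is a set $X \subset E$ such that $X$ and $E - X$ each have at least two edges, and they share exactly two vertices.

\begin{lem}\label{l: faces}
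Let $G$ and $G'$ be 2-connected plane graphs with the same edge set and the same cycles. If $G$ has no separation, then every cycle that bounds a face of $G$ bounds a face of $G'$.
\end{lem}

\begin{proof}
Suppose that $K$ bounds a face of $G$ but has edges on both sides in $G'$. Color these edges red or blue according to their side. The star of a vertex of $G$ not on $K$ is a bond disjoint from $K$. It is therefore a cycle of $G'^*$ that does not cross $K$, so its edges all have one color.

Now work in $G$. The red and blue subgraphs meet only on $K$, and they lie in the same disk bounded by $K$. A path from one to the other in the interior of this disk must cross a face $\Phi$ whose boundary has both a red edge and a blue edge. Deleting these two edges from $\partial \Phi$ leaves two disjoint paths, possibly of length zero. Each contains a vertex of $K$, since the color cannot change at other vertices; call these vertices $u$ and $v$. Form a circle by joining $u$ to $v$ once through $\Phi$ and once through the face bounded by $K$. Each side of it contains a colored edge and an edge of $K$. So $G$ has a separation.
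\end{proof}

\begin{prop}\label{p: mutants}
If two 2-edge-connected plane graphs $G$ and $G'$ have the same edge set $E$ and the same cycles, then $G \sim G'$.
\end{prop}

\begin{proof}
The case $E = \varnothing$ is trivial. Otherwise each graph is an iterated vertex sum of its blocks. The blocks of the two graphs have the same edge sets, since two edges lie in one block exactly when they lie on a common cycle. By Lemma \ref{l: sums}, vertex sum is a well-defined operation on $\sim$-classes. It is commutative, and it is associative because two summands can be attached to a third at different places. So we may assume that $G$ and $G'$ are 2-connected, and we induct on $|E|$. By (M3), we are free to replace both graphs by their duals.

Suppose first that neither $G$ nor $G^*$ has a separation. Apply Lemma \ref{l: faces} to the graphs and to their duals. Every face boundary of $G$ is one of $G'$, and every star of $G$ is one of $G'$. There are no others in $G'$, since each edge lies on just two faces and in just two stars. (A face boundary or star is repeated only if it is all of $E$, and then it is repeated in both graphs.) Having the same stars, the graphs are isomorphic by a map that preserves labels. This map extends over the faces to a homeomorphism of $S^2$, so $G \sim G'$ by (M2).

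Otherwise we may assume that $G$ has a separation. We claim that, after dualizing if necessary, it has one that is 2-connected. Take a minimal separation $X$, with shared vertices $u$ and $v$. Every component of $X$ contains both $u$ and $v$, so $X$ is connected. Suppose that $X$ has a cut-vertex $w$. As $G - w$ is connected, $w$ divides $X$ into two parts, one attached to the rest of $G$ at $u,w$ and the other at $w,v$. By minimality each part is a single edge. Then $X$ is the star of $w$. In $G^*$ it is a cycle of length two, and hence a 2-connected separation. This proves the claim.

So let $X$ be a 2-connected separation of $G$, and put $Y = E - X$. We show that $X$ is a separation of $G'$ as well. It is 2-connected in $G'$, since that property depends only on the cycles. So does the number $r(Z)$ of edges in a maximal forest in a set $Z \subset E$. In either graph, let $s$ count the vertices shared by $X$ and $Y$, and let $k$ count the components of $Y$. Then
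\[ r(X) + r(Y) - r(E) = s - k, \qquad s \geq 2k, \]
where the inequality holds because each component of $Y$ meets $X$ at least twice. In $G$ we have $(s,k) = (2,1)$. Hence $s - k = 1$ in $G'$, which forces $(s,k) = (2,1)$ there too.

In either graph, with shared vertices $u$ and $v$, consider the following pieces: each edge from $u$ to $v$, and each component left by deleting $u$ and $v$, together with its edges to $u$ and $v$. Every piece joins $u$ to $v$, so the pieces lie side by side in a cyclic order, like the segments of an orange. Each lies in $X$ or in $Y$. By (M1) we can exchange two neighboring pieces, so we may assume that the pieces in $X$ are consecutive. Both $G$ and $G'$ are then edge sums of plane graphs with edge sets $X \cup \{y\}$ and $Y \cup \{x\}$, along new edges $y$ and $x$.

The cycles of $X \cup \{y\}$ are the cycles in $X$ and the sets $(K \cap X) \cup \{y\}$, where $K$ is a cycle meeting both $X$ and $Y$. The same description applies to $Y \cup \{x\}$. Thus corresponding summands of $G$ and $G'$ are 2-connected and have the same cycles. They have fewer than $|E|$ edges, so they are equivalent by induction, and Lemma \ref{l: sums} gives $G \sim G'$.
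\end{proof}

\subsection{Heegaard Floer homology.}

We take coefficients in $\mathbb F_2$. For a rational homology sphere $M$, the group $\widehat{HF}(M)$ is a direct sum of $\Q$-graded groups $\widehat{HF}(M,\s)$, indexed by the $H^2(M;\Z)$-torsor of $\mathrm{spin}^c$ structures. Condition (4) of Theorem \ref{t: main} asks for an isomorphism of these torsors under which corresponding summands are isomorphic as graded groups. Apart from its invariance, we need one fact about $\widehat{HF}$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Prop.3.3, Thm.3.4]{osz}}]\label{t: osz}
Let $G$ be the Tait graph of a connected, reduced, alternating diagram of $L$. Then $\Sigma(L)$ is a rational homology sphere, and each group $\widehat{HF}(\Sigma(L),\s)$ has rank one. The function that assigns to $\s$ the grading of this group is isomorphic to $-d_{\cF(G)}$. \qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{t: main}]
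A mutation of a diagram is a mutation of its link, so (1)$\implies$(2). Viro's theorem gives (2)$\implies$(3), and the invariance of $\widehat{HF}$ gives (3)$\implies$(4). Assume (4), and let $G$ and $G'$ be the Tait graphs of $D$ and $D'$. Theorem \ref{t: osz} gives an isomorphism between $d_{\cF(G)}$ and $d_{\cF(G')}$. By Theorem \ref{t: graph}, we can identify the edge sets so that $G$ and $G'$ have the same cycles. Proposition \ref{p: mutants} then gives (1).
\end{proof}

\begin{thebibliography}{BHN97}

\bibitem[BHN97]{bhn}
R.~Bacher, P.~de~la Harpe, and T.~Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France \textbf{125} (1997), 167--198.

\bibitem[CK08]{ck}
A.~Champanerkar and I.~Kofman, \emph{On mutation and Khovanov homology}, Commun. Contemp. Math. \textbf{10} (2008), suppl.~1, 973--992.

\bibitem[CV10]{cv}
L.~Caporaso and F.~Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. \textbf{153} (2010), 129--171.

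\bibitem[Elk95]{elkies}
N.~D. Elkies, \emph{A characterization of the $\mathbb{Z}^n$ lattice}, Math. Res. Lett. \textbf{2} (1995), 321--326.

\bibitem[GO22]{go}
J.~E. Greene and B.~Owens, \emph{Alternating links, rational balls, and cube tilings}, arXiv:2212.06248.

\bibitem[Gre13]{greene}
J.~E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750; arXiv:1103.0487.

\bibitem[Gre15]{greene:note}
J.~E. Greene, \emph{A note on applications of the $d$-invariant and Donaldson's theorem}, arXiv:1512.08244.

\bibitem[Gri21]{griffith}
S.~Griffith, \emph{A Torelli theorem for graph isomorphisms}, arXiv:2112.07009.

\bibitem[Min60]{minty}
G.~J. Minty, \emph{Monotone networks}, Proc. Roy. Soc. London Ser. A \textbf{257} (1960), 194--212.

\bibitem[MT01]{mt}
B.~Mohar and C.~Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University Press, Baltimore, MD, 2001.

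\bibitem[OS05]{owensstrle}
B.~Owens and S.~Strle, \emph{Definite manifolds bounded by rational homology three spheres}, Geometry and topology of manifolds, Fields Inst. Commun., vol.~47, Amer. Math. Soc., 2005, pp.~243--252.

\bibitem[OSz05]{osz}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[SW10]{sw}
Y.~Su and D.~G. Wagner, \emph{The lattice of integer flows of a regular matroid}, J. Combin. Theory Ser. B \textbf{100} (2010), 691--703.

\bibitem[Tut63]{tutte}
W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\bibitem[Val04]{vallentin}
F.~Vallentin, \emph{A note on space tiling zonotopes}, arXiv:math/0402053.

\bibitem[Vir76]{viro}
O.~Ja. Viro, \emph{Nonprojecting isotopies and knots with homeomorphic coverings}, Zap. Nau\v cn. Sem. Leningrad. Otdel. Mat. Inst. Steklov. (LOMI) \textbf{66} (1976), 133--147.

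\bibitem[Wat90]{watkins90}
W.~Watkins, \emph{The Laplacian matrix of a graph: unimodular congruence}, Linear and Multilinear Algebra \textbf{28} (1990), 35--43.

\bibitem[Wat94]{watkins94}
W.~Watkins, \emph{Unimodular congruence of the Laplacian matrix of a graph}, Linear Algebra Appl. \textbf{201} (1994), 43--49.

\bibitem[Whi33]{whitney}
H.~Whitney, \emph{2-Isomorphic graphs}, Amer. J. Math. \textbf{55} (1933), 245--254.

\end{thebibliography}

\end{document}
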